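\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\mad}{mad}
\DeclareMathOperator{\ch}{ch}
\newcommand{\sm}{\smallsetminus}

\begin{document}

\title[Equitable list coloring with $\Delta$ colors]{Equitable list coloring with $\Delta$ colors of graphs with average degree at most $\Delta-3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An $n$-vertex graph is \emph{equitably $k$-choosable} if, whenever each vertex is given a list of $k$ colors, it can be properly colored from these lists with at most $\lceil n/k\rceil$ vertices of each color. In 2003, Kostochka, Pelsmajer and West conjectured the list version of the Chen--Lih--Wu Conjecture: for $k\ge3$, every connected graph with maximum degree $k$ is equitably $k$-choosable, except for $K_{k+1}$ and, when $k$ is odd, $K_{k,k}$.

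We prove this conjecture for all graphs that are not nearly regular. Namely, every $K_{k+1}$-free graph with maximum degree at most $k$ and average degree at most $k-3$ is equitably $k$-choosable, and even strongly equitably $k$-choosable. This holds for all $k\ge3$ and all $n$, and the graph need not be connected. For odd $k$, the constant $3$ in the bound $k-3$ cannot be replaced by any number less than $1$. As a consequence, for $k\ge4$, every $K_{k+1}$-free graph with maximum degree at most $k$ can be colored from any lists of size $k$ with at most $\lceil n/(k-3)\rceil$ vertices of each color.
\end{abstract}

\maketitle

\section{Introduction}

All graphs are finite and simple. A graph $G=(V,E)$ has $|G|$ vertices and $\|G\|$ edges. We write $N(v)$, $N[v]$ and $d(v)$ for the neighborhood, closed neighborhood and degree of a vertex $v$, and $\Delta(G)$ for the maximum degree. The \emph{average degree} of $G$ is $2\|G\|/|G|$, and $\mad(G)$ is the largest average degree of a subgraph of $G$.

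\subsection{Equitable coloring}

A proper $k$-coloring is \emph{equitable} if no two of its $k$ classes differ in size by more than one. Hajnal and Szemer\'edi~\cite{HS} proved in 1970 that $G$ has such a coloring whenever $k>\Delta(G)$. Shorter proofs appear in \cite{KK08,KKMS,DeB}. In 1994, Chen, Lih and Wu~\cite{CLW} conjectured the corresponding analogue of Brooks' Theorem: for $k\ge3$, a connected graph with maximum degree $k$ has an equitable $k$-coloring unless it is $K_{k+1}$, or $k$ is odd and it is $K_{k,k}$. Kostochka and Nakprasit~\cite{KN} confirmed this for $k\ge46$ and graphs with average degree at most $k/5$. Other partial results are surveyed in~\cite{KKXsurvey}. Very recently, Choi and Sieniawski~\cite{CS} proved the whole conjecture.

\subsection{Equitable and strongly equitable list coloring}

A \emph{$k$-list assignment} $L$ gives each vertex $v$ a set $L(v)$ of $k$ colors. An \emph{$L$-coloring} is a proper coloring in which each vertex gets a color from its own list. Write
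\begin{equation}\label{eq:mp}
|G|=k(m-1)+p,\qquad\text{where }1\le p\le k,
\end{equation}
so that $m=\lceil|G|/k\rceil$. Following Kostochka, Pelsmajer and West~\cite{KPW}, call an $L$-coloring \emph{equitable} if each class has at most $m$ vertices. Following Kierstead, Kostochka and Xiang~\cite{KKXplanar}, call it \emph{strongly equitable} (SE) if, in addition, at most $p$ classes have exactly $m$ vertices. The graph is \emph{equitably} (respectively, \emph{SE}) \emph{$k$-choosable} if it has such a coloring for every $k$-list assignment. When all lists are equal, the SE $L$-colorings are exactly the equitable $k$-colorings.

Two conjectures were posed in~\cite{KPW}. The first is the list version of the Hajnal--Szemer\'edi Theorem, which Kierstead and Kostochka~\cite{KK13} proved for $\Delta(G)\le7$. The second is the subject of this paper.

\begin{conj}[Kostochka, Pelsmajer and West]\label{conj}
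Let $k\ge3$. Every connected graph with maximum degree $k$ is equitably $k$-choosable, unless it is $K_{k+1}$, or $k$ is odd and it is $K_{k,k}$.
\end{conj}

Conjecture~\ref{conj} was verified in~\cite{KPW} for graphs with at most $2k$ vertices, forests, interval graphs, and $2$-degenerate graphs with $k\ge5$. Much of the later work concerns very sparse graphs. The following two theorems, from~\cite{DZ} and~\cite{KKXplanar}, are the closest to ours.

\begin{thm}[Dong and Zhang]\label{thm:DZ}
Every graph $G$ with $\mad(G)<3$ is equitably $k$-choosable for all $k\ge\max\{\Delta(G),4\}$.
\end{thm}

\begin{thm}[Kierstead, Kostochka and Xiang]\label{thm:planar}
Every planar graph $G$ is SE $k$-choosable for all $k\ge\max\{\Delta(G),9\}$.
\end{thm}

In~\cite{KKXsparse}, Kierstead, Kostochka and Xiang again raised the question of whether Conjecture~\ref{conj} is true. They also found the sharp sparseness conditions under which graphs with minimum degree at least $2$ are SE $3$-choosable and SE $4$-choosable.

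Our main result shows that very little sparseness is needed for Conjecture~\ref{conj}.

\begin{thm}\label{thm:main}
Let $k\ge3$, and let $G$ be a $K_{k+1}$-free graph with $\Delta(G)\le k$. If
\begin{equation}\label{eq:avg}
2\|G\|\le(k-3)|G|,
\end{equation}
then $G$ is SE $k$-choosable.
\end{thm}

Inequality~\eqref{eq:avg} is required only for $G$ itself, so $G$ may contain dense subgraphs such as $K_k$ or $K_{k,k}$. Theorem~\ref{thm:main} does not settle Conjecture~\ref{conj} in full. It reduces the conjecture, for every $k$, to graphs whose average degree is within $3$ of their maximum degree. For those graphs it gives an approximate form of the conjecture, which is part~(b) below.

\begin{cor}\label{cor}
\textup{(a)} Every graph $G$ is SE $k$-choosable for all $k\ge\max\{\Delta(G),\mad(G)+3\}$.

\textup{(b)} Let $k\ge4$, let $G$ be a $K_{k+1}$-free graph with $\Delta(G)\le k$, and let $L$ be a $k$-list assignment for $G$. Then $G$ has an $L$-coloring with at most $\lceil|G|/(k-3)\rceil$ vertices in each class.
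\end{cor}

\begin{proof}
Part (a) is immediate, since $\mad(K_{k+1})=k$. For (b), let $t:=\lceil|G|/(k-3)\rceil$. Add isolated vertices, with arbitrary lists, until there are $kt$ vertices. As $2\|G\|\le k|G|\le(k-3)kt$, Theorem~\ref{thm:main} applies to the new graph.
\end{proof}

Part (a) covers all $d$-degenerate graphs with $k\ge\max\{\Delta(G),2d+3\}$. It implies Theorem~\ref{thm:DZ} for $k\ge6$, and it extends Theorem~\ref{thm:planar} from planar graphs to all graphs with $\mad(G)\le6$.

Section~\ref{sec:setup} outlines the proof and fixes notation. Section~\ref{sec:ex} shows how far the hypotheses could be weakened. In Section~\ref{sec:layers} we decompose a minimum counterexample into layers. Sections~\ref{sec:solo} and~\ref{sec:edges} establish the properties of this decomposition that are used in the discharging argument of Section~\ref{sec:discharging}. Section~\ref{sec:remarks} lists some questions.

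\section{Setup}\label{sec:setup}

\subsection{Organization of proof}

We color all vertices but one and try to make room for the last vertex. We use three standard tools: a digraph of possible moves between color classes, its accessible colors, and exchanges with solo neighbors. They come from the proofs of the Hajnal--Szemer\'edi Theorem in \cite{HS,KK08,KKMS}. Two steps of those proofs fail for lists.

First, for ordinary colorings one can delete any vertex from the inaccessible classes and recolor the rest by induction on the number of colors. With lists, these vertices may have too few of the inaccessible colors. We use this failure as follows. If some vertex cannot be the uncolored one, then no surplus vertex can ever be pushed into its class. So its class behaves like a class with a vacancy, and we can build a new layer of accessible colors around it. Repeating this, we reach a set $W$ in which every vertex can be the uncolored one.

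Second, for ordinary colorings it suffices to count edges at a few suitable ``terminal'' classes. With lists, the vertices of $W$ may not have these colors at all. We therefore count at all classes outside $W$. This requires a new extremal choice of the coloring, used in Lemma~\ref{lem:clique}, and a lower bound on the number of edges outside $W$, given in Lemma~\ref{lem:edges}.

\subsection{Notation}

We write $X+x$ for $X\cup\{x\}$ and $X-x$ for $X\sm\{x\}$. For disjoint vertex sets $X$ and $Y$, the number of edges between them is $\|X,Y\|$. The number of neighbors of a vertex $z$ in $Y$ is $\|z,Y\|$. Given a partial $L$-coloring, a color $\alpha$ is \emph{open} for a vertex $z$ if $\alpha\in L(z)$ and no neighbor of $z$ has color $\alpha$. In particular, the color of a colored vertex is open for it. Paths in digraphs are directed, and may consist of a single vertex.

The only outside result that we use is the list version of Brooks' Theorem \cite{V,ERT}.

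\begin{thm}[Vizing; Erd\H os, Rubin and Taylor]\label{thm:brooks}
Let $k\ge3$. Every $K_{k+1}$-free graph with maximum degree at most $k$ has an $L$-coloring for every $k$-list assignment $L$.
\end{thm}

\section{Sharpness examples}\label{sec:ex}

The first example shows that the bound $k-3$ in Theorem~\ref{thm:main} is within $2$ of the best possible.

\begin{example}\label{ex:1}
For every odd $k\ge3$ and every $\varepsilon>0$, there is a $K_{k+1}$-free graph with maximum degree $k$ and average degree less than $k-1+\varepsilon$ that is not equitably $k$-choosable.
\end{example}

\begin{proof}
Take the disjoint union of $K_{k,k}$ and $t$ copies of $K_k$. It has $k(t+2)$ vertices and average degree $k-1+\frac{2}{t+2}$. Give all vertices the same list. An equitable coloring uses each color $t+2$ times, and hence exactly twice on $K_{k,k}$. This splits each side of $K_{k,k}$ into pairs, which is impossible for odd $k$.
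\end{proof}

Some bound on the maximum degree is also needed.

\begin{example}
For $k\ge5$, the star $K_{1,2k-1}$ satisfies~\eqref{eq:avg} but is not equitably $k$-choosable. Indeed, if all lists are equal, then every class of an equitable coloring has two vertices, while the center is alone in its class.
\end{example}

\section{Layers in minimum counterexamples}\label{sec:layers}

Suppose Theorem~\ref{thm:main} fails for some $k$. Let $G=(V,E)$ be a counterexample with the fewest vertices, and let $L$ be a $k$-list assignment for which $G$ has no SE $L$-coloring. Put $n:=|G|$ and $C:=\bigcup_{v\in V}L(v)$, and define $m$ and $p$ by~\eqref{eq:mp}. If $m=1$, then we can greedily give all vertices distinct colors, and this coloring is SE. So $m\ge2$.

Let $v_0$ be a vertex of maximum degree. Then $d(v_0)\ge2\|G\|/n$, so
\[
2\|G-v_0\|\le2\|G\|\,(1-2/n)\le(k-3)(n-1).
\]
By minimality, $G-v_0$ has an SE $L$-coloring. For $\alpha\in C$, let $\mu(\alpha)$ be the number of vertices of color $\alpha$ in this coloring. These numbers are fixed from now on.

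A \emph{pair} $(V',C')$ consists of sets $V'\subseteq V$ and $C'\subseteq C$ with $|V'|=1+\sum_{\alpha\in C'}\mu(\alpha)$. A \emph{near-coloring} of this pair is an $L$-coloring of $G[V']-v$, for some $v\in V'$, that uses each $\alpha\in C'$ exactly $\mu(\alpha)$ times. We say that it \emph{misses} $v$. It is \emph{live} if some color in $C'$ is open for $v$. A vertex of $V'$ is \emph{spare} in $(V',C')$ if some near-coloring of the pair, live or not, misses it.

Suppose a near-coloring misses $v$, and $x$ is the only neighbor of $v$ with some color $\alpha\in L(v)$. Then giving $v$ the color $\alpha$ and uncoloring $x$ yields another near-coloring. We call this \emph{exchanging} $v$ and $x$. The proof of the next lemma is a known argument; see, e.g., \cite[Lemma~3.5]{CS}.

\begin{lem}\label{lem:live}
The pair $(V,C)$ has a live near-coloring.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:brooks}, $G$ has an $L$-coloring $g$. Choose a near-coloring $f$ of $(V,C)$ that agrees with $g$ on as many vertices as possible. Say $f$ misses $v$. If $f$ is not live, then, since $d(v)\le k$, each color of $L(v)$ appears on exactly one neighbor of $v$. Let $x$ be the neighbor with $f(x)=g(v)$. As $g$ is proper, $f(x)\ne g(x)$. So exchanging $v$ and $x$ increases the agreement with $g$, a contradiction.
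\end{proof}

If $p=1$, then $\mu(\alpha)\le m-1$ for all $\alpha$. In this case, giving the missed vertex of a live near-coloring an open color yields an SE $L$-coloring of $G$. So $p\ge2$. Hence $\mu(\alpha)\le m$ for all $\alpha$. Call $\alpha$ \emph{full} if $\mu(\alpha)=m$, and let $H$ be the set of colors in $C$ that are not full. Then
\begin{equation}\label{eq:full}
\text{at most $p-1\le k-1$ colors are full.}
\end{equation}
In particular, $H\ne\emptyset$.

\subsection{Targets, levels and profiles}

For a near-coloring $f$ of $(V',C')$, let $\mathcal D(f)$ be the digraph on $C'$ in which $\gamma\delta$ is an arc if $\gamma\ne\delta$ and $\delta$ is open for some vertex of color $\gamma$. Such a vertex is a \emph{witness} of the arc. We define the \emph{targets} of $f$ in two situations.
\begin{itemize}
\item[(T1)] The pair is $(V,C)$. Then the targets are the colors in $H$.
\item[(T2)] A vertex $u\in V'$ that is not spare in $(V',C')$ has been chosen as the \emph{root}. Then $u$ is colored by every near-coloring $f$ of the pair, and the only target of $f$ is $f(u)$.
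\end{itemize}
A color is \emph{accessible} if $\mathcal D(f)$ has a path from it to a target. Its \emph{level} is the least length of such a path. The \emph{height} of a vertex $z\in V'$ is the least level of an accessible color that is open for $z$, or $\infty$ if there is no such color. The \emph{profile} of $f$ is the sequence $(n_0(f),n_1(f),\dots)$, where $n_j(f)$ is the number of vertices of height $j$.

\begin{lem}\label{lem:shift}
In both situations, no accessible color is open for the vertex missed by $f$.
\end{lem}

\begin{proof}
Suppose $f$ misses $v$, the color $\delta_0$ is open for $v$, and $\delta_0\dots\delta_t$ is a path to a target. Give $v$ the color $\delta_0$, and for each $j<t$ recolor one witness of $\delta_j\delta_{j+1}$ with $\delta_{j+1}$. Each class receives at most one new vertex, and this vertex has no neighbor in the old class. So we get an $L$-coloring of $G[V']$. The class of $\delta_t$ has gained one vertex and lost none, and all other classes have kept their sizes.

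In situation (T1), this is an SE $L$-coloring of $G$ by~\eqref{eq:full}. In situation (T2), the root still has color $\delta_t$, and uncoloring it shows that it is spare. Both conclusions are contradictions.
\end{proof}

\subsection{The layers}

We construct pairs $(V_0,C_0),(V_1,C_1),\dots$, each of which has a live near-coloring. Start with $(V_0,C_0):=(V,C)$. Step $i$ deals with $(V_{i-1},C_{i-1})$ as follows.

If $i=1$, define targets by (T1). If $i\ge2$ and every vertex of $V_{i-1}$ is spare in $(V_{i-1},C_{i-1})$, stop. Otherwise choose a root that is not spare, and define targets by (T2).

Among the live near-colorings of $(V_{i-1},C_{i-1})$, choose $f_i$ with the lexicographically largest profile. Let $A_i$ be its set of accessible colors, and let the \emph{layer} $U_i$ be the set of vertices with these colors. Put
\[
V_i:=V_{i-1}\sm U_i\qquad\text{and}\qquad C_i:=C_{i-1}\sm A_i .
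\]
By the definition of $A_i$ for colored vertices, and by Lemma~\ref{lem:shift} for the missed vertex,
\begin{equation}\label{eq:closed}
\text{if $z\in V_i$ and $\alpha\in L(z)\cap A_i$, then $z$ has a neighbor $x\in U_i$ with $f_i(x)=\alpha$.}
\end{equation}
Thus the open colors of the missed vertex lie in $C_i$. So $f_i$ restricts to a live near-coloring of $(V_i,C_i)$, and $C_i\ne\emptyset$.

Each $A_i$ is nonempty, so the process stops, say at $(V_\ell,C_\ell)$ with $\ell\ge1$. Put
\[
W:=V_\ell,\qquad R:=C_\ell,\qquad U:=V\sm W,\qquad r:=|R|,\qquad a:=k-r .
\]
Since $H\subseteq A_1$, all colors in $R$ are full. By~\eqref{eq:full}, $r\ge1$ and $a\ge1$. Moreover,
\begin{equation}\label{eq:sizes}
|W|=rm+1\qquad\text{and}\qquad|U|<am .
\end{equation}

From now on, $f$ denotes the coloring of $U$ that agrees with $f_i$ on each $U_i$. Unless another coloring is named, openness of a color outside $R$ refers to $f$, and the level of a color in $A_i$ refers to $f_i$.

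Every $y\in W$ is spare in $(W,R)$. Fix a near-coloring of $(W,R)$ that misses $y$. Combining it with the restriction of $f$ to $U_i\cup\dots\cup U_\ell$ gives a near-coloring $f_i^y$ of $(V_{i-1},C_{i-1})$ that misses $y$. The colors in $A_i$ have the same classes in $f_i^y$ as in $f_i$. By~\eqref{eq:closed}, none of them is open for a vertex of $V_i$. Therefore
\begin{equation}\label{eq:same}
\text{$f_i^y$ and $f_i$ have the same targets, paths to targets, levels and heights.}
\end{equation}
Note that $f_i^y$ need not be live.

\section{Solo neighbors in minimum counterexamples}\label{sec:solo}

A vertex $x\in U$ is a \emph{solo neighbor} of $y\in W$ if $f(x)\in L(y)$ and $x$ is the only neighbor of $y$ with color $f(x)$. Let $X_y$ be the set of solo neighbors of $y$, and put
\[
X:=\bigcup_{y\in W}X_y\qquad\text{and}\qquad S_x:=\{y\in W:x\in X_y\}\quad\text{for }x\in X .
\]

\begin{lem}\label{lem:solo}
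Let $x\in X\cap U_i$ and $\alpha:=f(x)$.
\begin{itemize}
\item[(a)] If $i\ge2$, then $x$ is not the root chosen in step $i$.
\item[(b)] If $\delta\in A_i-\alpha$ is open for $x$, then $\alpha$ lies on every path in $\mathcal D(f_i)$ from $\delta$ to a target. In particular, the level of $\delta$ is greater than the level of $\alpha$.
\end{itemize}
\end{lem}

\begin{proof}
Let $y\in S_x$, and obtain $g$ from $f_i^y$ by exchanging $y$ and $x$. Then $g$ misses $x$, so $x$ is spare in $(V_{i-1},C_{i-1})$. This proves (a). It follows that $g$ has the same targets as $f_i^y$.

Only the class of $\alpha$ has changed. So $\delta$ is still open for $x$ in $g$, and by~\eqref{eq:same} a path from $\delta$ to a target in $\mathcal D(f_i)-\alpha$ would also be a path in $\mathcal D(g)$. This would contradict Lemma~\ref{lem:shift}.
\end{proof}

Let $y\in W$ and $x\in X_y\cap U_i$, and let $\alpha:=f(x)$ have level $j$. Define $T(y,x)$ to be the set of all $z\in(N(y)\cap U_i)-x$ such that $\alpha$ is open for $z$ and no other color in $A_i$ of level at most $j$ is open for $z$. The next lemma says that $y$ is adjacent to all other vertices of $S_x$, with at most $|T(y,x)|$ exceptions.

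\begin{lem}\label{lem:clique}
If $y\in W$ and $x\in X_y$, then $|S_x\sm N[y]|\le|T(y,x)|$.
\end{lem}

\begin{proof}
Define $i$, $\alpha$ and $j$ as above. Put $Y:=S_x\sm N[y]$, and assume $Y\ne\emptyset$. Obtain $g$ from $f_i^y$ by exchanging $y$ and $x$. In $g$, the color $\alpha$ is open for every vertex of $Y+y$.

By Lemma~\ref{lem:solo}(a), the exchange preserves the targets. It does not alter any class of level less than $j$. By Lemma~\ref{lem:solo}(b) and~\eqref{eq:closed}, no color of level less than $j$ is open for $x$ or for $y$. So the arcs entering these colors do not change. Hence
\begin{equation}\label{eq:levels}
\text{for each $h\le j$, the same colors have level $h$ in $g$ and in $f_i^y$.}
\end{equation}
It follows that $n_h(g)=n_h(f_i^y)$ for all $h<j$.

We claim that $g$ is live. Suppose not. Then $x$ has a neighbor of each color in $L(x)\cap C_{i-1}$ under $g$. By~\eqref{eq:closed}, it has a neighbor of each color in $L(x)\sm C_{i-1}$ in the earlier layers. As $d(x)\le k=|L(x)|$, the neighbors of $x$ have distinct colors, and all these colors are in $L(x)$. So we can exchange $x$ with any $y'\in Y$. Let $g'$ be the resulting near-coloring. It misses $y'$, and $\alpha$ is open for $y'$ in $g'$. This second exchange alters only the class of one color in $R$. By~\eqref{eq:levels}, a shortest path in $\mathcal D(g)$ from $\alpha$ to a target lies in $A_i$, so it is also a path to a target in $\mathcal D(g')$. This contradicts Lemma~\ref{lem:shift}, and proves the claim.

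By the choice of $f_i$ and~\eqref{eq:same}, we now have $n_j(g)\le n_j(f_i^y)$. Suppose a vertex has height $j$ in $f_i^y$ but not in $g$. Then $\alpha$ was its only open color of level at most $j$, and it is adjacent to $y$. It lies in $U_i$, because its height was finite. So it belongs to $T(y,x)+x$. On the other hand, every vertex of $Y+y$ has infinite height in $f_i^y$ and height $j$ in $g$. Thus $|Y|+1\le|T(y,x)|+1$.
\end{proof}

\begin{cor}\label{cor:sum}
Every $y\in W$ satisfies $\displaystyle\sum_{x\in X_y}|S_x\sm N[y]|\le\|y,U\|-|X_y|$.
\end{cor}

\begin{proof}
Let $z\in T(y,x)$, where $x\in U_i$. Then $f(x)$ is the unique color of least level in $A_i$ that is open for $z$. Distinct solo neighbors of $y$ have distinct colors, so the sets $T(y,x)$ with $x\in X_y$ are pairwise disjoint.

Also, $f(z)\ne f(x)$, since $x$ is a solo neighbor of $y$. As $f(z)$ is open for $z$, its level is greater than the level of $f(x)$. So $z\notin X$ by Lemma~\ref{lem:solo}(b). Thus every set $T(y,x)$ lies in $(N(y)\cap U)\sm X_y$. Now apply Lemma~\ref{lem:clique}.
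\end{proof}

\section{Edges in the layers}\label{sec:edges}

A vertex of $X$ may have few neighbors in later layers. We make up for this by counting each such edge at its other end.

\begin{lem}\label{lem:edges}
$2\|G[U]\|\ge a|X|-|U|$.
\end{lem}

\begin{proof}
For $\gamma\in A_i$, let $D(\gamma)$ be the set of colors other than $\gamma$ that lie on every path in $\mathcal D(f_i)$ from $\gamma$ to a target. We need two standard facts about these sets. Let $\gamma,\delta\in A_i$.
\begin{itemize}
\item[(i)] If $\gamma\in D(\delta)$, then $D(\gamma)+\gamma\subseteq D(\delta)$. Indeed, every path from $\delta$ to a target has a final segment that starts at $\gamma$ and avoids $\delta$.
\item[(ii)] If $\gamma\delta$ is an arc, then $D(\gamma)\subseteq D(\delta)+\delta$. Indeed, for every path $P$ from $\delta$ to a target, there is a path from $\gamma$ to a target with all its vertices in $V(P)+\gamma$.
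\end{itemize}
Define the \emph{rank} of $\gamma\in A_i$ to be $(i,|D(\gamma)|)$, and order ranks lexicographically. Let $z\in U_i$ have color $\gamma$. By~\eqref{eq:closed}, no color of an earlier layer is open for $z$. By Lemma~\ref{lem:solo}(b) and (i),
\begin{equation}\label{eq:rankX}
\text{if $z\in X$, then every color of $(C\sm R)-\gamma$ that is open for $z$ has greater rank than $\gamma$.}
\end{equation}
Next, for arbitrary $z$, suppose $\delta\in A_i$ is open for $z$ and $|D(\delta)|<|D(\gamma)|$. Then $D(\gamma)=D(\delta)+\delta$ by (ii). Two distinct such colors $\delta,\delta'$ would satisfy $\delta\in D(\delta')$ and $\delta'\in D(\delta)$, contrary to (i). Thus
\begin{equation}\label{eq:rankU}
\text{at most one color of smaller rank than $\gamma$ is open for $z$.}
\end{equation}

Partition $C\sm R$ into nonempty sets $Q_1,\dots,Q_q$ of colors of equal rank, listed by increasing rank. Let $Z_j:=f^{-1}(Q_j)$. The colors in $H$ have rank $(1,0)$, so all colors outside $Q_1$ are full. Put
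\[
a_j:=|Q_j|\ \text{ for }j\ge2,\qquad a_1:=a-(a_2+\dots+a_q),\qquad b_j:=a_1+\dots+a_j,\qquad b_0:=0 .
\]
By~\eqref{eq:full}, $a_1\ge1$. We have $|Z_j|=a_jm$ for $j\ge2$, and so $|Z_1|<a_1m$ by~\eqref{eq:sizes}. For $j\ge1$, exactly $k-b_j$ colors of $C$ lie outside $Q_1\cup\dots\cup Q_j$. So every list has at least $b_j$ colors in this union.

For $z\in Z_j$, put
\[
\omega(z):=\|z,Z_1\cup\dots\cup Z_{j-1}\|+\|z,Z_1\cup\dots\cup Z_j\| .
\]
Then $\sum_{z\in U}\omega(z)=2\|G[U]\|$. If $z\in X$, then~\eqref{eq:rankX} gives
\[
\omega(z)\ge b_{j-1}+b_j-1 .
\]
If $z\notin X$, then $\omega(z)$ falls short of this bound by at most $a$. For $j=1$ this is trivial, as the bound is $a_1-1$. For $j\ge2$, \eqref{eq:rankU} gives $\omega(z)\ge2(b_{j-1}-1)$, so the shortfall is at most $a_j+1\le a$.

Finally,
\[
\sum_{j=1}^q a_j(b_{j-1}+b_j-a)=\sum_{j=1}^q(b_j^2-b_{j-1}^2)-a^2=0 .
\]
Since $b_0+b_1-a\le0$ and $|Z_1|<a_1m$, it follows that $\sum_j|Z_j|(b_{j-1}+b_j-a)\ge0$. Therefore
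\[
2\|G[U]\|\ge\sum_{j=1}^q|Z_j|(b_{j-1}+b_j-1)-a|U\sm X|\ge(a-1)|U|-a|U\sm X|=a|X|-|U| .\qedhere
\]
\end{proof}

\section{Discharging}\label{sec:discharging}

Give each vertex of $X$ the charge $a$. There is one discharging rule.
\begin{itemize}
\item[(R)] Every $x\in X$ divides its charge equally among the vertices of $S_x$.
\end{itemize}
The final charge of $y\in W$ is $\ch(y):=\sum_{x\in X_y}a/|S_x|$, and
\begin{equation}\label{eq:total}
\sum_{y\in W}\ch(y)=a|X| .
\end{equation}
We estimate $\ch(y)$ in terms of the two integers
\[
\sigma(y):=2a-\|y,U\|\qquad\text{and}\qquad w(y):=\|y,W\|+1 .
\]

\begin{lem}\label{lem:charge}
Let $y\in W$, $\sigma:=\sigma(y)$ and $w:=w(y)$.
\begin{itemize}
\item[(a)] $w+a-r-1\le\sigma\le a$ and $|X_y|\ge\sigma$. In particular, $1\le w\le r+1$.
\item[(b)] If $\sigma>0$, then $\ch(y)\ge\sigma^2/\max\{w,2\}$.
\item[(c)] If $w=1$, then $\ch(y)\ge a(2\sigma-a)$.
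\item[(d)] If $w=r+1$, then $\ch(y)\ge a(a-2)/r$.
\end{itemize}
\end{lem}

\begin{proof}
Put $s:=|X_y|$, and for $x\in X_y$ put $t_x:=|S_x\sm N[y]|$. By Corollary~\ref{cor:sum},
\begin{equation}\label{eq:t}
|S_x|\le w+t_x\qquad\text{and}\qquad\sum_{x\in X_y}t_x\le2a-\sigma-s .
\end{equation}

(a) The first inequality says that $d(y)\le k$. The list $L(y)$ has at least $a$ colors outside $R$. By~\eqref{eq:closed}, each of them appears on a neighbor of $y$, and all but $s$ of them appear on at least two neighbors. Hence $\|y,U\|\ge a$ and $\|y,U\|\ge2a-s$.

(b) By~\eqref{eq:t} and the Cauchy--Schwarz inequality,
\[
\ch(y)\ge\frac{as^2}{s(w-1)+2a-\sigma}\ge\frac{a\sigma^2}{\sigma(w-2)+2a},
\]
where the second step uses that the middle expression increases with $s$ and that $s\ge\sigma$. As $0<\sigma\le a$, the last denominator is at most $a\max\{w,2\}$.

(c) Every integer $t\ge0$ satisfies $1/(1+t)\ge1-t/2$. So by~\eqref{eq:t} and (a),
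\[
\ch(y)/a\ge s-\tfrac12(2a-\sigma-s)\ge2\sigma-a .
\]

(d) By (a), $\sigma=a$. So $s=\|y,U\|=a$, and all $t_x$ are $0$. Thus for each $x\in X_y$, the set $S_x$ lies in $K:=N[y]\cap W$, which has $r+1$ vertices. It suffices to show that $S_x=K$ for at most two vertices $x\in X_y$.

Since $m\ge2$, there is a vertex in $W\sm K$. It is spare in $(W,R)$, so $G[K]$ is $r$-colorable, and $K$ is not a clique. Pick $y'\in K$ with $c:=|K\sm N[y']|\ge1$. Then $y'$ has $r-c$ neighbors in $K$, so $\|y',U\|\le a+c$. By (a), $|X_{y'}|\ge a-c$. Now Corollary~\ref{cor:sum} gives
\[
\sum_{x\in X_{y'}}|S_x\sm N[y']|\le2c .
\]
Every $x$ with $S_x=K$ contributes $c$ to this sum, so there are at most two such vertices.
\end{proof}

We now complete the proof of Theorem~\ref{thm:main}. Put $\lambda:=a/r$. By~\eqref{eq:sizes}, $|U|<\lambda|W|$. We use the following three inequalities, which come from $X\subseteq U$, from $\Delta(G)\le k$, and from~\eqref{eq:avg}:
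\begin{align*}
a|X|&\le a|U|,\\
2\|G[U]\|+\|U,W\|&\le k|U|,\\
2\|G[U]\|+2\|U,W\|+2\|G[W]\|&\le(k-3)(|U|+|W|).
\end{align*}
Apply Lemma~\ref{lem:edges} and~\eqref{eq:total}, and substitute $\|U,W\|=\sum_{y\in W}(2a-\sigma(y))$ and $2\|G[W]\|=\sum_{y\in W}(w(y)-1)$. Writing a bar for the average over $W$, and using $k\lambda=a\lambda+a$, we obtain
\begin{align}
\overline{\ch}&<a\lambda,\label{eq:I}\\
\overline{\ch}-\overline\sigma&<(k+1)\lambda-2a=a\lambda+\lambda-a,\label{eq:II}\\
\overline{\ch}-2\overline\sigma+\overline w&<(k-2)\lambda+k-2-4a=a\lambda-2\lambda+r-2a-2 .\label{eq:III}
\end{align}

\medskip
\noindent\textbf{Case 1: $a\le r$.} Then $0<\lambda\le1$. Add \eqref{eq:I}, \eqref{eq:II} and \eqref{eq:III} with the weights $(1-\lambda)^2$, $2\lambda(1-\lambda)$ and $\lambda^2$. These weights are nonnegative and sum to $1$. Since $\lambda^2r=a\lambda$, the result is
\[
\overline{\ch}-2\lambda\overline\sigma+\lambda^2\overline w
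<a\lambda+2\lambda(1-\lambda)(\lambda-a)+\lambda^2(r-2a-2\lambda-2)=-4\lambda^3 .
\]
So some $y\in W$, with $\sigma:=\sigma(y)$ and $w:=w(y)$, satisfies
\[
\Phi:=\ch(y)-2\lambda\sigma+\lambda^2w<-4\lambda^3 .
\]
As $\Phi<0$, we have $\sigma\ge1$. If $w\ge2$, then Lemma~\ref{lem:charge}(b) gives $\Phi\ge(\sigma-\lambda w)^2/w\ge0$. So $w=1$, and the same lemma gives
\[
\Phi\ge\tfrac12\sigma^2-2\lambda\sigma+\lambda^2=\tfrac12(\sigma-2\lambda)^2-\lambda^2 .
\]
If $\lambda\le1/4$, then the middle expression is positive. If $\lambda>1/4$, then the last expression is at least $-\lambda^2>-4\lambda^3$. Either way we have a contradiction.

\medskip
\noindent\textbf{Case 2: $a>r$.} Put $b:=a-r\ge1$. The right side of~\eqref{eq:III} equals
\[
M:=\frac{a(a-2)}r+r-2a-2=\frac{b(b-2)}r-4 .
\]
So some $y\in W$, with $\sigma:=\sigma(y)$ and $w:=w(y)$, satisfies
\[
\Psi:=\ch(y)-2\sigma+w<M .
\]
By Lemma~\ref{lem:charge}(a), $\sigma\ge w+b-1\ge1$ and $w\le r+1$. We show that $\Psi>M$ for every possible $w$.

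If $w=r+1$, then $\sigma=a$, and Lemma~\ref{lem:charge}(d) gives $\Psi\ge a(a-2)/r-2a+r+1=M+3$.

If $2\le w\le r$, then Lemma~\ref{lem:charge}(b) gives $\Psi\ge(\sigma-w)^2/w\ge(b-1)^2/r>M$.

If $w=1$ and $r\ge3$, then Lemma~\ref{lem:charge}(b) gives $\Psi\ge\frac12(\sigma-2)^2-1$. For $b\le2$ this exceeds $M$, since then $M\le-4$. For $b>2$, using $\sigma\ge b$,
\[
\Psi-M\ge\frac{(b-2)^2}2-\frac{b(b-2)}3+3=\frac{(b-4)^2+14}6>0 .
\]

If $w=1$ and $r\le2$, then Lemma~\ref{lem:charge}(c) and $\sigma\ge a-r$ give
\[
\Psi\ge(2a-2)\sigma-a^2+1\ge a^2-2ar-2a+2r+1 .
\]
The last expression equals $M+4$ when $r=1$, and $M+\frac12\big((a-3)^2+1\big)$ when $r=2$.

This contradiction completes the proof of Theorem~\ref{thm:main}.\qed

\section{Concluding remarks}\label{sec:remarks}

\noindent 1. Let $c$ be the least constant such that Theorem~\ref{thm:main} holds for all $k\ge3$ with $k-c$ in place of $k-3$. By Example~\ref{ex:1}, $1\le c\le3$. We expect that $c=1$. That statement would contain the list version of the Hajnal--Szemer\'edi Theorem.

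\medskip
\noindent 2. What remains of Conjecture~\ref{conj} is the case of average degree greater than $k-3$. Our proof never uses connectedness. By Example~\ref{ex:1}, a proof of the whole conjecture must distinguish $G$ from a disjoint union of $K_{k,k}$ and copies of $K_k$, and our three counting inequalities are too coarse for this.

\medskip
\noindent 3. The construction of the layers tests whether a vertex is spare and maximizes a profile, and we do not know how to do either efficiently. Can the coloring in Theorem~\ref{thm:main} be found in polynomial time, as the coloring in the Hajnal--Szemer\'edi Theorem can~\cite{KKMS}?

\end{document}
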